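\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}

\title{Relaxation to a droplet and time of validity of the sharp interface limit for the mass conserved Allen--Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the mass conserved Allen--Cahn equation with cubic nonlinearity in a convex domain of $\R^n$, $n\ge2$, for arbitrary initial data with less energy than two equal balls. As long as the interface stays away from the boundary, the solution approaches a spherical droplet at an exponential rate independent of $\e$, up to an error $e^{-c/\e}$. The interface may develop singularities on the way. It follows that the sharp interface limit is uniform up to the time $\exp((4d-o(1))/\e)$, where $d$ is the distance from the limiting ball to the boundary. This is optimal: at the time $\exp((4d+o(1))/\e)$, a droplet in general position travels straight to the nearest boundary point, as predicted by Ward.
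\end{abstract}

\section{Introduction.}

Let $\Omega\subset\R^n$, $n\ge2$, be a smooth bounded convex domain with outward normal $\nu$. We study, for small $\e$ and arbitrarily large $t$, the solution $u=u^\e$ of the Rubinstein--Sternberg problem \cite{rs}
\begin{equation}\label{P}
\left\{\begin{array}{ll}
u_t=\Delta u+\e^{-2}\big(f(u)-\e\lambda(t)\big)&\mbox{in }\Omega\times\R^+,\\
\partial_\nu u=0&\mbox{on }\partial\Omega\times\R^+,\\
u(\cdot,0)=g^\e&\mbox{in }\Omega .
\end{array}\right.
\end{equation}
Here $\e\lambda(t)$ is the mean value of $f(u(\cdot,t))$, and
$$f(u)=2u(1-u^2)=-W'(u),\qquad W(u)=\tfrac12(1-u^2)^2 .$$
The choice $f(u)=u-u^3$ amounts to a change of $\e$. The integral of $u$ is constant in time, and
$$\cE(u)=\int_\Omega\Big(\frac\e2|\nabla u|^2+\frac{W(u)}\e\Big)\quad\mbox{satisfies}\quad \frac{d}{dt}\cE(u)=-\e\int_\Omega u_t^2 .$$
As $\e\to0$, $\cE$ approximates $\sigma=4/3$ times the area of the interface \cite{mo}.

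Chen, Hilhorst and Logak \cite{chl} proved that a smooth volume preserving mean curvature flow on a fixed interval $[0,T]$ is the limit of solutions of (\ref{P}) with suitably prepared data. For radial solutions and weak limits, again on bounded time intervals, see \cite{bs,mr,ls}. One expects much more. The interface should become a sphere, at a rate which does not depend on $\e$. The sphere is stationary for the limit flow, but Ward \cite{ward} found by formal asymptotics that under (\ref{P}) it drifts to the nearest point of $\partial\Omega$ in an exponentially long time.

For the Allen--Cahn equation in one dimension the corresponding picture is complete. Slowly moving layers were constructed in \cite{cp,fh}, and Chen \cite{ch04} and Otto and Reznikoff \cite{or} proved that general solutions are attracted to them. In higher dimensions, exponentially slow bubbles were constructed for conserved dynamics by Alikakos and Fusco \cite{af} and by Alikakos, Bronsard and Fusco \cite{abf}. Their initial data lie in a neighborhood of the bubble which shrinks with $\e$. Murray and Rinaldi \cite{mur} obtained algebraic time scales for (\ref{P}) when the initial energy is within $O(\e)$ of that of a minimizer. Bonforte, Maggi and Restrepo \cite{bmr} proved exponential convergence for a related equation in $\R^n$, with $\e$ fixed.

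For the limit flow, convergence to a sphere is classical for convex or nearly spherical smooth data \cite{hu,es}. Weak (flat) solutions have been treated in dimensions two and three. They approach unions of equal balls \cite{jn}. Below the perimeter of two balls they converge exponentially \cite{jmps,jmos} and become smooth \cite{ajj}.

Here we prove attraction to the droplet for large data, uniformly in $\e$ and in every dimension. Fix $M>0$, a radius $R>0$ with $|B_R|<|\Omega|$, and numbers $\bar u_\e\to1-2|B_R|/|\Omega|$. We call a solution \emph{admissible} if
$$|g^\e|\le2,\qquad\cE(g^\e)\le M,\qquad\int_\Omega g^\e=\bar u_\e|\Omega| .$$
For a compact set $K\subset\Omega$, the time for which the interface stays in $K$ is
$$T_K=\sup\{T\;|\;u\ge1/2\mbox{ in }(\Omega\setminus K)\times[0,T]\}.$$
Set $e_0=\sigma|\partial B_R|$. Then $N$ equal balls of total volume $|B_R|$ have energy $N^{1/n}e_0$. In section 4 we define a radial droplet $U_\xi$ centered at $\xi$, its energy $e_\e=e_0+o(1)$, and the center of mass $\xi(t)$ of the phase $\{u\approx-1\}$.

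\begin{thm}\label{t1}
Let $M<2^{1/n}e_0$. There are $C,c>0$, depending only on $\Omega,K,R,M$, such that for small $\e$ every admissible solution satisfies
$$|\cE(u(t))-e_\e|+\|u(t)-U_{\xi(t)}\|_{L^1(\Omega)}\le C\big(e^{-ct}+e^{-c/\e}\big)\qquad\mbox{for }0\le t\le T_K .$$
\end{thm}

The next theorem only requires the interface to avoid $\partial\Omega$ for a fixed finite time. Let $K_\gamma=\{x\in\Omega\;|\;\dist(x,\partial\Omega)\ge\gamma\}$.

\begin{thm}\label{t2}
Let $M<2^{1/n}e_0$. There is $T_*=T_*(\Omega,K,R,M)$ with the following property. Let $u^\e$ be admissible solutions with $T_K\ge T_*$. Every sequence $\e\to0$ has a subsequence along which $u^\e\to u^0=1-2\chi_{E_t}$ in $C_{loc}([0,\infty);L^1(\Omega))$, and the following holds.
\begin{enumerate}
\item[(i)] There is a ball $B_R(\xi_\infty)\subset\Omega$, at a distance $d>0$ from $\partial\Omega$, such that $|E_t\triangle B_R(\xi_\infty)|\le Ce^{-ct}$.
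\item[(ii)] For every $\eta>0$,
$$\sup\big\{\|u^\e(t)-u^0(t)\|_{L^1(\Omega)}\;\big|\;0\le t\le e^{(4d-\eta)/\e}\big\}\to0 .$$
\item[(iii)] Suppose that $|x-\xi_\infty|$ attains its minimum over $\partial\Omega$ at a single, nondegenerate point $x_*$. Then, for every small $\gamma>0$,
$$\e\log T_{K_\gamma}\to4d,$$
and the path $\xi([1/\e,T_{K_\gamma}])$ converges in the Hausdorff distance to the segment from $\xi_\infty$ to $\xi_\infty+(d-\gamma)\nu(x_*)$.
\end{enumerate}
\end{thm}

The hypothesis in (iii) holds for almost every position of $\xi_\infty$. The condition $T_K\ge T_*$ is automatic for a class of initial sets which does not depend on $\e$ and has no restriction on curvature or topology. We write $d_E$ for the signed distance to $\partial E$, negative in $E$.

\begin{cor}\label{c1}
Let $B_L(x_0)\subset\subset\Omega$. There is $\eta>0$ such that Theorem \ref{t2} applies to $g^\e=\tanh(d_E/\e)$ for every smooth open set $E\subset B_L(x_0)$ with $|E|=|B_R|$ and $|\partial E|\le|\partial B_R|+\eta$.
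\end{cor}

For arbitrary energy we have a qualitative result.

\begin{thm}\label{t3}
Let $M$ and $\tau>0$ be arbitrary. For small $\e$ and every admissible solution, the following holds for all $t\le T_K$ outside a set of measure at most $C(\Omega,K,R,M,\tau)$. There is a union $E$ of $N$ disjoint balls of radius $N^{-1/n}R$ such that
$$\|u(t)-(1-2\chi_E)\|_{L^1(\Omega)}+|\cE(u(t))-N^{1/n}e_0|\le\tau .$$
\end{thm}

\begin{rem}\rm
The threshold $2^{1/n}e_0$ cannot be raised: two disjoint equal balls are stationary for the limit flow, so by \cite{chl} they can persist on any bounded time interval. Our proofs use both the cubic form of $f$ and the convexity of $\Omega$. We obtain the exponent and the path in Ward's law, but not its algebraic prefactor, and we do not follow the droplet after it meets $\partial\Omega$.
\end{rem}

The spectral method of \cite{chl} needs data which are $O(\e^k)$ close to a smooth profile, so it can only be used at the very end. The proof has four steps.
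\begin{enumerate}
\item Change the unknown so that it becomes a function $z$ with $|\nabla z|\le1$, up to an exponentially small error. This is the structure used for the unconstrained equation in \cite{ess,il}.
\item Show that a solution which loses little energy is close to a union of equal balls, with no hidden interface. We combine Ilmanen's form \cite{il} of Huisken's monotonicity formula with the Heintze--Karcher approach to Alexandrov's theorem \cite{mro,dm}.
\item Near one ball, bound $\cE-e_\e$ by a constant times the dissipation plus $e^{-c/\e}$. This is the type of inequality required by the framework of \cite{or}, and it is the main point. The proof is a blow-up in the spirit of Allard's regularity theory (see \cite{wang} for stationary phase fields), with an excess akin to the relative energy of \cite{fls}. The key is the test field in (\ref{cacc}), which leaves no error algebraic in $\e$.
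\item Once the error is exponentially small, obtain the drift from a spectrum estimate and the balance of forces on $\partial\Omega$.
\end{enumerate}

Steps 1 and 2 are carried out in sections 2 and 3. The droplet is constructed in section 4, and step 3 occupies section 5. Section 6 contains step 4 and the proofs of Theorems \ref{t1} and \ref{t2}.

Throughout, $\|\cdot\|$ is the norm of $L^2(\Omega)$. The constants $C,c>0$ are independent of $\e$, of $t$ and of the solution. The words ``$\e$ is small'' include that $\bar u_\e$ is close to its limit. We use Modica's theorem \cite{mo} in this form: a sequence with $\e\to0$ and bounded energy has a subsequence converging in $L^1$ to some $1-2\chi_E$, and every limit of its energy measures dominates $\sigma|\nabla\chi_E|$.

\section{The equation in new variables}

\subsection{A normal form}
The bound $|u|\le2$ is preserved \cite{rs}, and the energy bound gives $|\e\lambda|\le C\sqrt\e$. Let $u_\pm(t)$ solve
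$$\e^2\dot u_\pm=f(u_\pm)-\e\lambda,\qquad u_\pm(0)=\pm\max\{1,\|g^\e\|_{L^\infty}\}.$$
Then $1-C\sqrt\e\le\pm u_\pm\le2$. If $\lambda$ is regarded as given, the comparison principle applies, so $u_-<u<u_+$ for $t>0$. Write
$$u_\pm=m\pm\delta,\qquad u=m+\delta v,\qquad a=\delta^2,\qquad b=3m\delta,\qquad q=1-v^2 .$$
Then $m(0)=0$ and
\begin{equation}\label{ma}
\e^2\dot m=2m(1-m^2-3a)-\e\lambda,\qquad\e^2\dot a=4a(1-3m^2-a).
\end{equation}
The reaction term for $v$ is a cubic polynomial vanishing at $\pm1$. Its two leading coefficients give
\begin{equation}\label{veq}
v_t=\Delta v+2\e^{-2}q\,(av+b).
\end{equation}
Finally we define $z$ by $v=\tanh(z/\e)$ and obtain
\begin{equation}\label{zeq}
z_t+\Lambda^\e=\Delta z+\frac{2v}\e(1-|\nabla z|^2),\qquad\Lambda^\e:=-\frac2\e\big(b+(a-1)v\big).
\end{equation}

\subsection{Estimates}
Set
$$\cD=\e\|u_t\|^2+\e(\dot u_+^2+\dot u_-^2),\qquad J=\e^3(\dot u_+^2+\dot u_-^2).$$
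Clearly $\e\|v_t\|^2\le C\cD$.

\begin{lem}\label{l1}
For small $\e$ and $t\ge\sqrt\e$ the following holds.
\begin{enumerate}
\item[(i)] $|m|+|a-1|\le C\sqrt\e$. In $L^2(t,t+1)$, $b/\e=O(1)$ and $(a-1)/\e=O(\sqrt\e)$. If $|g^\e|\le1$, this is true for all $t\ge0$.
\item[(ii)] $|\nabla z|\le1+e^{-1/\e}$ in $\Omega$, and $|D^2z|\le C/\e$ on compact subsets of $\Omega$.
\item[(iii)] $\e^2\frac d{dt}|\dot u_\pm|\le-3|\dot u_\pm|+C\|u_t\|$. Moreover $J\le C$ and $\frac d{dt}(\cE+cJ)\le-c\cD$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We first recall the bound of \cite{bs} on $\lambda$. Multiplying (\ref{P}) by $\e\nabla u\cdot Y$, with $Y\in C^1_c(\Omega;\R^n)$, gives
$$\lambda\int u\dv Y=\e\int u_t\nabla u\cdot Y+O(\|Y\|_{C^1}).$$
By Modica's theorem, $u$ is close in $L^1$ to a fixed compact set of nonconstant functions. So one of finitely many fixed fields $Y$ satisfies $\int u\dv Y\ge c$. Thus $|\lambda|\le C(1+\sqrt\e\|u_t\|)$, and $\lambda$ is bounded in $L^2$ on unit intervals. The assertions now follow from (\ref{ma}), which yields
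\begin{align*}
|m(t)|&\le C\e^{-1}\int_0^te^{-(t-t')/\e^2}|\lambda|\,dt',\\
|a(t)-1|&\le|a(0)-1|e^{-t/\e^2}+C\e^{-2}\int_0^te^{-(t-t')/\e^2}m^2\,dt'.
\end{align*}

(ii) Parabolic regularity gives $\e|\nabla v|\le C$ for $t\ge\e^2$. Let $k=\e|\nabla v|-q$. Where $k>0$, (\ref{veq}) implies
$$\e^2(k_t-\Delta k)\le-\big[4v(av+b)+2\e|\nabla v|\big]k+2(a-1)q\,\e|\nabla v| .$$
The bracket is at least $4av^2-4|b|+2q\ge1$. By (\ref{ma}), $a-1\le3e^{-4t/\e^2}$. By convexity, $\partial_\nu k\le0$. Hence $k\le k_0:=Ce^{-t/\e^2}$, and in particular $\e|\nabla q|\le2(q+k_0)$.

For $t\ge\sqrt\e/2$ the function $v(\cdot,t)$ has a zero, because of the conditions on mass and energy. Integrating from this zero gives $q+k_0\ge e^{-C/\e}$ in $\Omega$. So $|\nabla z|\le1+k_0/q\le1+e^{-1/\e}$. In the variables $(x/\e,t/\e^2)$, $\nabla z$ is a bounded solution of a heat equation with bounded lower order coefficients. Interior estimates give the bound on $D^2z$.

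(iii) Differentiate the equation for $u_\pm$, and use $f'(u_\pm)\le-3$, $|\e\dot\lambda|\le C\|u_t\|$ and $\e^2|\dot u_\pm|\le C\sqrt\e$.
\end{proof}

\paragraph{The stress identity}
Let $\omega$ be a positive function of one variable and $s$ a function on a domain $D$. Put $p=\nabla s$, $\omega=\omega(s)$ and $G=\Delta s+\frac{\omega'}{2\omega}(|p|^2-1)$. Then $\omega Gp=\dv\big(\omega\,p\otimes p-\frac12\omega(1+|p|^2)I\big)$. For every vector field $Y$ we therefore have
\begin{equation}\label{stress}
\int_D\omega G\,p\cdot Y=\int_D\omega\Big[\frac{1+|p|^2}2\dv Y-p\cdot DYp\Big]+O\Big(\int_{\partial D}\omega(1+|p|^2)|Y|\Big).
\end{equation}

\section{Solutions which lose little energy}

\begin{pro}\label{p1}
Let $M$ be arbitrary and $\ell\in(0,1]$. Consider a sequence $\e\to0$, admissible solutions, and times $t_\e\in[3\ell,T_K]$ such that $\cE(u(t_\e-2\ell))-\cE(u(t_\e))\to0$. Along a subsequence there is a union $E\subset K$ of $N$ disjoint open balls of radius $N^{-1/n}R$ such that
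$$z(\cdot,t_\e)\to d_E\mbox{ uniformly in }\Omega,\qquad\cE(u(t_\e))\to N^{1/n}e_0 .$$
\end{pro}

\begin{proof}
Translate $t_\e$ to $0$. By Lemma \ref{l1}(iii), $\int_{-\ell}^0\cD\to0$. Let $p=\nabla z$ and
$$\omega_0(z)=\frac{q^2}\e,\quad\Theta_0(z)=\int_z^\infty\omega_0=\frac{(1-v)^2(2+v)}3,\quad d\mu^t=\frac{1+|p|^2}2\,\omega_0\,dx .$$
The measures $\mu^t$ have bounded mass. The identity (\ref{stress}) holds for $\omega_0$ with $G=z_t+\Lambda^\e$. Moreover
\begin{equation}\label{loc}
\frac d{dt}\int\zeta\,d\mu^t=\int\zeta_t\,d\mu^t-\int\omega_0z_t(\zeta G+p\cdot\nabla\zeta),\qquad\partial_t\Theta_0=-\omega_0z_t .
\end{equation}
Since $\iint\omega_0z_t^2=\e\iint v_t^2\to0$, we may assume that $\mu^t\rightharpoonup\mu$ and $v\to1-2\chi_E$ in $L^1$, uniformly for $t\in[-\ell,0]$. The limits do not depend on $t$. We have $|E|=|B_R|$ and $\mu\ge\sigma|\nabla\chi_E|$. At some times $|m|+|a-1|=O(\e)$, so $\cE\to\|\mu\|:=\mu(\bar\Omega)$.

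\paragraph{Step 1. Decay away from the interface}
Suppose that $v\ge1/3$ in $(B_r(x_0)\cap\Omega)\times[t',t'']$, where $x_0\in\bar\Omega$. There $y=1-v$ satisfies $y_t\le\Delta y-k^2\e^{-2}y$ with $k^2=1/2$. For fixed $k'<k$ and $\eta>0$, the function
$$\exp\Big(\frac{k'}\e\big(\sqrt{|x-x_0|^2+\eta^2}-r\big)\Big)+\exp\Big(-\frac{k^2(t-t')}{\e^2}\Big)$$
is a supersolution for small $\e$. Its normal derivative on $\partial\Omega$ is nonnegative, by convexity. So $v\to1$ on smaller balls at later times. We can then repeat the argument with $k$ close to $2$, which gives $\liminf z(x_0,t)\ge r$ for $t>t'$. The case $v\le-1/3$ is symmetric.

In particular $\mu$ is supported in $K$, and all integrals over $\partial\Omega$ below are exponentially small.

\paragraph{Step 2. The limit of $z$}
Let $\Gamma$ be the set of cluster points of sequences $x_\e$ such that $|v(x_\e,t'_\e)|\le1/3$ for some $t'_\e\in[-\ell/2,0]$. For such a sequence put $t^*=t'_\e+\e^2$ and
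$$\rho=(4\pi(t^*-t))^{-(n-1)/2}e^{-|x-x_\e|^2/4(t^*-t)},\qquad G_1=G+p\cdot\nabla\log\rho .$$
From (\ref{loc}), and from (\ref{stress}) with $Y=\nabla\rho$, we get
$$\frac d{dt}\int\rho\,d\mu^t=\int\frac{\rho\,\omega_0(|p|^2-1)}{4(t^*-t)}-\int\rho\,\omega_0G_1(G_1-\Lambda^\e)+o(1).$$
At $t=t'_\e$ we have $\int\rho\,d\mu^t\ge c$, because $z$ is Lipschitz. Lemma \ref{l1} and Gronwall's inequality now show that for every $x_0\in\Gamma$ and all small $r$,
$$r^{1-n}\int e^{-|x-x_0|^2/4r^2}d\mu\ge c .$$
Hence $\Gamma\subset{\rm spt}\,\mu$. Also $|\Gamma|=0$, since $\sup_rr^{-n}\mu(B_r(x_0))<\infty$ for almost every $x_0$.

By step 1, $\Gamma={\rm spt}\,\mu$, and $|z|\ge\dist(\cdot,\Gamma)-o(1)$ for $t\in I:=[-\ell/4,0]$. Near each point of ${\rm spt}\,\mu$, and at each time, $z$ takes values tending to zero. So Lemma \ref{l1}(ii) gives the opposite inequality. Thus $z\to z_0$ uniformly in $\Omega\times I$, where $|z_0|=\dist(\cdot,\Gamma)$. We may take $E=\{z_0<0\}$.

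\paragraph{Step 3. Three inequalities}
Let $\Lambda$ be the limit of the averages of $-2b/\e$ over $I$. Take $Y=x$ in (\ref{stress}) and average over $I$. Since $\int\omega_0\,p\cdot x=n\int\Theta_0+o(1)\to n\sigma|E|$ and $|p|\le1+o(1)$,
\begin{equation}\label{mink}
(n-1)\|\mu\|\le n\sigma\Lambda|E| .
\end{equation}
In particular $\Lambda>0$. On compact subsets of $E$ we have $v<0$, so (\ref{zeq}) and Lemma \ref{l1}(ii) give
\begin{equation}\label{subh}
\Delta z_0\ge\Lambda\quad\mbox{in the sense of distributions in }E .
\end{equation}
Next fix $\eta>0$, and multiply (\ref{zeq}) by $\varphi(z)=\Theta_0(z)\min\{1,(1+z/\eta)_+\}$. Observe that
$$\frac{2v}\e\Theta_0=\frac23\Big(1-\frac1{(1+v)^2}\Big)\omega_0\le\frac{\omega_0}2 .$$
An integration by parts therefore yields
$$\int\varphi(z)(z_t+\Lambda^\e)+\frac1\eta\int_{\{-\eta<z<0\}}\Theta_0|p|^2\le\mu^t(\Omega)+o(1).$$
The average over $I$ of the first integral has a nonnegative limit, because $z_0$ is independent of $t$ and $\Lambda>0$. By lower semicontinuity,
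\begin{equation}\label{content}
\frac\sigma\eta\,|\{-\eta<z_0<0\}|\le\|\mu\| .
\end{equation}

\paragraph{Step 4. Rigidity}
Let $\varrho=(n-1)/\Lambda$. In $E$ the function $z_0=-\dist(\cdot,\partial E)$ is locally semiconvex, hence twice differentiable almost everywhere. Let $x$ be such a point, $e=\nabla z_0(x)$ and $0<l<|z_0(x)|$. Then $z_0(x+le)=z_0(x)+l$. For $y\perp e$, $k>0$ and $l'$ near $l$,
$$z_0(x+l'e+ky)\le z_0(x+y)+\sqrt{l'^2+(k-1)^2|y|^2},$$
with equality when $y=0$ and $l'=l$. Expand the right hand side to second order. The mean value inequality that follows from (\ref{subh}) gives
$$\Lambda k^2\le\Delta z_0(x)+(n-1)(k-1)^2/l .$$
Since $k$ is arbitrary, $l<\varrho$. Choosing $k=\varrho/(\varrho-l)$ and letting $l\to|z_0(x)|$, we find that $\varrho+z_0>0$ and $(\varrho+z_0)\Delta z_0\ge n-1$ at $x$.

So $w=\frac12(\varrho+z_0)^2$ is locally semiconvex, and $\Delta w\ge n$ in $E$ as a measure. We test this measure with $\min\{1,|z_0|/\eta\}$ and let $\eta\to0$. By (\ref{content}) and (\ref{mink}),
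$$n|E|\le\Delta w(E)\le\varrho\|\mu\|/\sigma\le n|E| .$$
Hence $\Delta w=n$, and $w$ is smooth in $E$. The Laplacian of the identity $|\nabla w|^2=2w$ gives $|D^2w|^2=n$, so $D^2w=I$. Thus each component of $E$ is a ball of radius $\varrho$. Finally $\|\mu\|=\sigma n|E|/\varrho=\sigma|\partial E|$. It follows that $\mu=\sigma|\nabla\chi_E|$ and $\Gamma=\partial E$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t3}.}
By Proposition \ref{p1} there is $\eta>0$ such that the conclusion holds at each $t\in[3,T_K]$ with $\cE(u(t-2))-\cE(u(t))\le\eta$. The other times have measure at most $3+2M/\eta$. \hfill$\Box$

\section{The approximate solution}

Fix a smooth bounded function $\kappa$ on $\R$ with $\kappa(s)=(n-1)/s$ for $s\ge R/4$.

\begin{lem}\label{l2}
For small $\e$ there are $m_*=O(\e)$, $R_\e=R+o(1)$ and a function $V=\tanh(Z/\e)$ on $\R$, with
$$Z(R_\e)=0,\qquad Z'=1+O(\e),\qquad Z''=O(1),$$
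such that, for $\delta_*^2=a_*=1-3m_*^2$ and $b_*=3m_*\delta_*$,
\begin{gather}
V''+\kappa V'+2\e^{-2}(1-V^2)(a_*V+b_*)=0,\label{Veq}\\
\int_{\R^n}\big(1-V(|x|)\big)dx=|\Omega|(m_*+\delta_*-\bar u_\e)/\delta_* .\label{Vmass}
\end{gather}
\end{lem}

\begin{proof}
Use $\zeta=Z/\e$ as the independent variable, and put $y=Z'$ and $Q=\cosh^{-4}\zeta$. Then (\ref{Veq}) reads
\begin{equation}\label{yeq}
\big(Q(y^2-a_*)\big)_\zeta=-2Q\big(\e\kappa(s)y+2b_*\big),\qquad s=R_\e+\e\int_0^\zeta\frac{d\zeta'}{y} .
\end{equation}
Let $y:\R\to[\frac12,2]$ be continuous and $R_\e\in[\frac R2,2R]$. These determine $s$ and $V$. Choose $b_*=O(\e)$ so that the right hand side of the first equation in (\ref{yeq}) has integral zero. This fixes $(m_*,\delta_*)$ near $(0,1)$. Define a new pair by
\begin{gather*}
\tilde y^2=a_*+\frac2Q\int_\zeta^\infty Q\big(\e\kappa(s)y+2b_*\big),\\
2|B_{\tilde R}|=2|B_{R_\e}|-\int_{\R^n}(1-V)+|\Omega|\frac{m_*+\delta_*-\bar u_\e}{\delta_*}.
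\end{gather*}
Then $\tilde y=1+O(\e)$, $\tilde y_\zeta=O(\e)$ and $\tilde R=R+o(1)$. The map $(y,R_\e)\mapsto(\tilde y,\tilde R)$ is continuous and compact for locally uniform convergence. The Schauder--Tychonoff theorem gives a fixed point.
\end{proof}

Set $U=m_*+\delta_*V$, $U_\xi(x)=U(|x-\xi|)$ and $u_*=m_*+\delta_*$. Then
$$U''+\kappa U'+\e^{-2}(f(U)-\e\lambda_*)=0,\qquad\lambda_*:=f(u_*)/\e=O(1).$$
The energy of the droplet and the center of a solution are defined by
\begin{gather*}
e_\e=\frac{|\Omega|W(u_*)}\e+\int_{\R^n}\Big(\frac\e2|\nabla U_0|^2+\frac{W(U_0)-W(u_*)}\e\Big),\\
\xi(t)=\frac{\int_\Omega x\,(u_*-u)\,dx}{\int_\Omega(u_*-u)\,dx}.
\end{gather*}
Note that $e_\e\to e_0$. Put
$$d_0=\min\{R/2,\dist(K,\partial\Omega)/3\},\qquad\e_*=e^{-d_0/(2\e)},\qquad\cF(u)=\cE(u)+\lambda_*\int_\Omega u .$$
If $\xi=\xi(t)$ and $B_{R+2d_0}(\xi)\subset\Omega$, then (\ref{Vmass}) gives
\begin{equation}\label{mom}
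\int_\Omega(u-U_\xi)\,(1,x)\,dx=O(\e_*),\qquad\cE(u)-e_\e=\cF(u)-\cF(U_\xi)+O(\e_*).
\end{equation}

\section{The energy near a droplet}

\subsection{Local coordinates}
We use polar coordinates $x=\xi+r\theta$, with $\theta\in S=S^{n-1}$, and the annulus $A=\{|r-R|<d_0\}$. A function with values in $(-1,1)$ can be written as $V(s)$, with
$$s=r-h(x).$$
Thus $h$ is the displacement of its level sets. We set
$$p=\nabla s=\theta-\nabla h,\quad p_r=p\cdot\theta,\quad p'=p-p_r\theta,\quad\omega(s)=\e V'(s)^2,\quad\Theta(s)=\int_s^\infty\omega .$$
Unless another argument is shown, $\omega$ is evaluated at $s$. We have $\sigma_\e:=\Theta(-\infty)\to\sigma$. The excess and the height are
$$X=\int_A\omega|\nabla h|^2=\int_S\cX(\theta)\,d\theta,\qquad H=\int_A\omega h^2,$$
where $\cX(\theta)=\int\omega|\nabla h|^2r^{n-1}dr$. Radial integrals are taken over $|r-R|<d_0$. We always assume $|h|\le\tau$ with $\tau$ small. Then on $\partial A$ and outside $A$, the product of $1-V(s)^2$ with any fixed power of $1/\e$ is $O(\e_*)$.

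By (\ref{Veq}), the density of $\cF(U(s))$ is, up to an additive constant,
$$\delta_*^2\Big[\frac{1+|p|^2}2\,\omega+\int_0^s\kappa\omega\Big],\qquad\mbox{and}\qquad\frac{1+|p|^2}2=p_r+\frac{|\nabla h|^2}2 .$$
Let $\cF_A$ denote its integral over $A$. Two integrations by parts in $r$ give
\begin{equation}\label{expand}
\cF_A(U(s))-\cF_A(U_\xi)=\delta_*^2\big(\tfrac12X-\Pi\big)+O(\e_*),
\end{equation}
where
\begin{align}
\Pi&=\int_S\int\omega\,p_r\int_s^r\big(\kappa(s)-\kappa(r')\big)r'^{\,n-1}dr'\,dr\,d\theta\nonumber\\
&=\frac{n-1}2\int_A\frac{\omega h^2}{r^2}+O\big(\tau H+\tau\sqrt{HX}\big).\label{Pi}
\end{align}
Since $1=p_r+h_r$, on almost every ray
\begin{equation}\label{raymass}
\int\omega\,dr=\sigma_\e+O(\e_*)+\int\omega h_r\,dr,\qquad\mbox{so}\qquad\int\omega\,dr\le C(1+\cX).
\end{equation}
In particular $H+|\Pi|\le C\tau^2(1+X)$.

\subsection{Blow-up of the height}
We write $\langle\zeta\rangle=\sigma R^{n-1}\int_S\zeta\,d\theta$, where functions on $\bar A$ are evaluated at $r=R$.

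\begin{lem}\label{l3}
Consider a sequence $\e\to0$ and functions $h\in H^1(A)$ with $|h|\le\tau\to0$ and $\alpha^2:=X+H\to0$. Then $\|V(r)-V(s)\|_{L^1(A)}=O(\alpha)$. If moreover $\e_*=o(\alpha^2)$, there is $\phi\in H^1(S)$ such that, along a subsequence, for all $\zeta\in C(\bar A)$ and $\psi\in C^\infty(S)$,
\begin{gather*}
\alpha^{-i}\int_A\omega h^i\zeta\to\langle\phi^i\zeta\rangle\quad(i=0,1,2),\qquad\alpha^{-1}\int_A\big(V(r)-V(s)\big)\zeta\to\frac2\sigma\langle\phi\zeta\rangle,\\
\alpha^{-1}\int_A\omega\nabla h\cdot\nabla\psi\to\frac{\langle\nabla_S\phi\cdot\nabla_S\psi\rangle}{R^2},\qquad\liminf\frac X{\alpha^2}\ge\frac{\langle|\nabla_S\phi|^2\rangle}{R^2}.
\end{gather*}
\end{lem}

\begin{proof}
Call a ray \emph{good} if $\cX(\theta)\le\tau+\alpha$, and \emph{bad} otherwise.

\paragraph{Good rays}
By (\ref{raymass}), $\omega\,dr$ converges to $\sigma$ times the Dirac mass at $R$, uniformly over the good rays. Let $r_0$ be the first point where $s=R_\e$, and put $h_0(\theta)=h(r_0,\theta)$. Since $h_r^2\ge4(p_r)_-$, a decrease of $s$ across $[R_\e-\e,R_\e]$ or $[R_\e,R_\e+\e]$ would force $\cX\ge c$. Hence
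\begin{equation}\label{side}
s\ge R_\e-\e\ \mbox{ for }r\ge r_0,\qquad s\le R_\e+\e\ \mbox{ for }r\le r_0 .
\end{equation}
We claim that
\begin{equation}\label{ray}
\int\omega(h-h_0)^2dr\le C(\e+\tau)^2\cX,\qquad\int|V(s)-V(r-h_0)|^2dr\le C\e\cX .
\end{equation}
We consider $r\ge r_0$; the other side is symmetric. There $\Theta(s)\le C\e\omega$. Using $1=p_r+h_r$ and integrating by parts,
$$\int\omega(h-h_0)^2\le2\int\Theta(s)(h-h_0)h_r+\int\omega(h-h_0)^2h_r\le C(\e+\tau)\int\omega|h-h_0||h_r| .$$
This gives the first estimate. For the second, note that $\e V''/V'=-2V+O(\e)$. The difference $k=V(s)-V(r-h_0)$ therefore solves
$$k_r=-\e^{-1}\big(V(s)+V(r-h_0)+O(\e)\big)k-V'(s)h_r,\qquad k(r_0)=0 .$$
By (\ref{side}), the expression in parentheses exceeds a positive constant for $r\ge r_0+2\e$. So the $L^2$ norm of $k$ is at most $C\e$ times that of $V'(s)h_r$. This proves (\ref{ray}). In particular the $L^2$ norm of $h_0$ over the good rays is $O(\alpha)$.

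\paragraph{Bad rays}
Their measure is at most $\alpha^2/(\tau+\alpha)$, and on them $\int\omega\,dr\le C\cX/(\tau+\alpha)$. So they contribute $o(\alpha^i)$ to $\int_A\omega|h|^i$ for $i=0,1,2$. On every ray $\int|V(r)-V(s)|dr\le C\tau$, so they contribute $o(\alpha)$ to the $L^1$ norm. Together with (\ref{ray}), this proves the first assertion.

\paragraph{Compactness}
Let $\bar h(\theta)=\sigma_\e^{-1}\int(\Theta(s)-\Theta(r))\,dr$. Then $|\bar h|\le C\tau$. On good rays, $\bar h=h_0+O(\sqrt{\e\cX}+\e_*)$ by (\ref{ray}), since $\Theta$ is a uniformly Lipschitz function of $V$. Hence $\bar h/\alpha$ is bounded in $L^2(S)$. Moreover
\begin{equation}\label{gradbar}
\nabla_S\bar h=\frac1{\sigma_\e}\int\omega\nabla_Sh\,dr,\qquad|\nabla_S\bar h|^2\le\frac{\cX}{\sigma_\e^2}\int\omega r^{3-n}dr .
\end{equation}
The restriction of $\nabla_S\bar h$ to the good rays is thus $O(\alpha)$ in $L^2$. Its restriction $Y$ to the bad rays has $L^1$ norm at most $C\alpha^2/\sqrt{\tau+\alpha}$.

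Write $\bar h=h_1+h_2$ with $h_2=\Delta_S^{-1}\dv_SY$. Then $\|h_2\|_{L^1}\le C\alpha^2/\sqrt{\tau+\alpha}=o(\alpha)$, and $h_1/\alpha$ is bounded in $H^1(S)$. We may assume that $h_1/\alpha\to\phi$ in $L^2$. Then $h_2/\alpha\rightharpoonup0$ in $L^2$, and
$$\int_Sh_2^2=\int_Sh_2(\bar h-h_1)\le C\tau\|h_2\|_{L^1}+o(\alpha^2)=o(\alpha^2).$$
So $\bar h/\alpha\to\phi$ in $L^2(S)$. The first two limits now follow from (\ref{ray}). The last two statements follow from (\ref{gradbar}) and $\int_A\omega|r-R|^2\to0$.
\end{proof}

We say that an admissible solution satisfies $(C_\tau)$ at a time $t\ge1$ if, with $\xi=\xi(t)$ and $v=V(r-h)$,
$$B_{R+2d_0}(\xi)\subset\Omega,\qquad|h|\le\tau\mbox{ in }\Omega,\qquad\cE(u)\le e_0+\tau .$$
Recall that $\langle|\nabla_S\phi|^2\rangle\ge2n\langle\phi^2\rangle$ when $\phi$ is orthogonal to the affine functions.

\subsection{A lower bound for the energy}
The next estimate is of Fuglede's type \cite{fu}. For a related functional on $\R^n$, a global version is due to Maggi and Restrepo \cite{mre}.

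\begin{pro}\label{p2}
There is $\tau>0$ such that, for small $\e$, $(C_\tau)$ implies
$$\cE(u)-e_\e\ge c\|u-U_\xi\|_{L^1(\Omega)}^2-Ce^{-c/\e}.$$
\end{pro}

\begin{proof}
Let first $w=U(r-h)$, where $h\in H^1(A)$ is any function with $\|h\|_{L^\infty}$ and $X$ small. Put ${\bf m}=\int_A(w-U_\xi)(1,x)\,dx$. We claim that
\begin{equation}\label{coer}
\tfrac12X-\Pi\ge c\|w-U_\xi\|_{L^1(A)}^2-C(|{\bf m}|^2+\e_*).
\end{equation}
Otherwise (\ref{coer}) fails along a sequence as in Lemma \ref{l3}, with $c\to0$ and $C\to\infty$. Since $\Pi=O(\alpha^2)$, we get $|{\bf m}|^2+\e_*=o(\alpha^2)$ and $\frac12X-\Pi\le o(\alpha^2)$. So $\phi$ is orthogonal to the affine functions. Lemma \ref{l3} and (\ref{Pi}) then give
$$H\le\frac{R^2}{2n}X+o(\alpha^2),\qquad\Pi\le\frac{n-1}{4n}X+o(\alpha^2).$$
Hence $X+H=o(\alpha^2)$, a contradiction.

The solution $u$ need not take its values in the range of $U$, so we truncate it. Fix a small $\tau$, let $L=3+{\rm diam}\,\Omega$, and put
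$$U^\pm=U\big(r-\tau(r-R)\pm L\tau\big),\qquad w=\min\{\max\{u,U^-\},U^+\}.$$
By $(C_\tau)$, $u\le U(r+\tau)+C\sqrt\e$, while $U^+\ge U(r+3\tau)$. So at a point where $u>U^+$ there are two possibilities.

In the first, $r+\tau\ge R_\e$. Then $u$ and $U^+$ are both $1+O(\sqrt\e)$, and the first variation $\cF'(U^+)=-\e\Delta U^+-\e^{-1}f(U^+)+\lambda_*$ is exponentially small.

In the second, $u$ and $U^+$ are both $-1+O(\sqrt\e)$. Then $U''=(2+o(1))U'/\e$, and
$$\cF'(U^+)=\e\big(1-(1-\tau)^2\big)U''+O(\e U'/r).$$
This is nonnegative for $r\ge R/4$, and exponentially small in $L^1(\{r<R/4\})$.

The set $\{u<U^-\}$ is treated in the same way, with the opposite sign. Near the wells $W''\ge3$, and $\partial_\nu U^\pm$ is exponentially small on $\partial\Omega$. Expanding $\cF$ around $w$ and integrating by parts, we obtain
\begin{equation}\label{trunc}
\cF(u)\ge\cF(w)+\e^{-1}\|u-w\|^2-Ce^{-c/\e}.
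\end{equation}

The height function of $w$ is bounded by $2L\tau$. Hence $\cF(w)-\cF(U_\xi)\ge\cF_A(w)-\cF_A(U_\xi)-C\e_*$. By (\ref{expand}), (\ref{trunc}) and $(C_\tau)$, the excess of $w$ is at most $C\tau$. So (\ref{coer}) applies to $w$, and $|{\bf m}|\le C\|u-w\|+C\e_*$ by (\ref{mom}). Combining (\ref{mom}), (\ref{expand}), (\ref{coer}) and (\ref{trunc}) proves the proposition.
\end{proof}

\subsection{An upper bound by the dissipation}

\begin{pro}\label{p3}
There is $\tau>0$ such that, for small $\e$, $(C_\tau)$ implies
$$\cE(u)-e_\e\le C(\cD+\e_*).$$
\end{pro}

\begin{proof}
Suppose not. Then along a sequence with $\e,\tau\to0$ we have $\cE(u)>e_\e$ and $\cD+\e_*=o(\cE(u)-e_\e)$. In particular $\cD\to0$. By Lemmas \ref{l1} and \ref{l2},
\begin{equation}\label{pbound}
|p|\le1+C\e,\qquad|\nabla p|\le C/\e\ \mbox{ in }A,\qquad\int_A\omega\le C,\qquad\int_A\omega s_t^2\le C\cD .
\end{equation}

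\paragraph{Step 1. Two identities}
By (\ref{veq}) and (\ref{Veq}), the identity (\ref{stress}) holds with
$$G=s_t-\beta+\kappa(s),\qquad\beta=\frac2{\e Z'(s)}\big((a-a_*)v+b-b_*\big).$$
Put $\cR=G-\kappa(r)=s_t-\beta+(n-1)h/(sr)$. The choice $Y=\psi(x)\theta$, with $\psi$ Lipschitz, gives
\begin{equation}\label{rad}
\int_A\omega\Big[p_r\nabla h\cdot\nabla\psi+\frac{|\nabla h|^2}2\psi_r\Big]=\int_A\omega\psi\big[p_r\cR+O(|\nabla h|^2)\big]+O(\e_*\|\psi\|_{L^\infty}).
\end{equation}
Next let $Y=rY_0(\theta)$, where $Y_0$ is tangent to $S$. Then $\dv Y=\dv_SY_0$ and $p\cdot DYp=p'\cdot\nabla_SY_0\,p'$. Writing $\omega p_r=-\partial_r\Theta(s)$, and integrating by parts first in $r$ and then on $S$, we find
$$\int_A\omega p_r\dv_SY_0=\int_A\kappa(r)\,\omega\,p\cdot Y+\mbox{boundary terms}.$$
Therefore
\begin{equation}\label{tang}
\frac12\int_S\cX\dv_SY_0=\int_A\omega\big[p'\cdot\nabla_SY_0\,p'+r\cR\,p'\cdot Y_0\big]+\mbox{boundary terms}.
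\end{equation}
The boundary terms are integrals over $S$ of $Y_0$ and $\nabla_SY_0$ against functions of size $O(\e_*)$.

\paragraph{Step 2. Reduction to $X$ and $H$}
Let $\beta_0=6(m-m_*)/\e$ and $B=|\beta_0|+\sqrt\cD$. From (\ref{ma}) and the equation for $u_+$,
$$|a-a_*|\le C\e^{3/2}B,\qquad\beta=\beta_0+O(\sqrt\e B),\qquad|\lambda-\lambda_*|\le CB .$$
Since $\int_A\omega p_r\to e_0$, (\ref{rad}) with $\psi=1$ gives
\begin{equation}\label{beta}
B\le C\big(\sqrt\cD+\sqrt H+X+\e_*\big).
\end{equation}
We have $u-U(s)=m-m_*+(\delta-\delta_*)v=O(\e B)$ and $\cF'(u)=-\e u_t-\lambda+\lambda_*$. Expanding $\cF$ around $u$ gives $\cF(U(s))=\cF(u)+O(\e B^2)$. By (\ref{mom}) and (\ref{expand}),
$$\cE(u)-e_\e=\delta_*^2\big(\tfrac12X-\Pi\big)+O(\e B^2+\e_*).$$
Here $B$ is bounded and $\Pi\to0$, so $X\to0$. Let $\alpha^2=X+H$. Our assumption and (\ref{beta}) now imply
$$\cD+\e_*=o(\alpha^2),\qquad B=O(\alpha).$$

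\paragraph{Step 3. The height is negligible}
Let $\phi$ be given by Lemma \ref{l3}; we may assume that $\beta_0/\alpha\to\beta_\infty$. By (\ref{mom}) and $u-U(s)=O(\e\alpha)$, $\phi$ is orthogonal to the affine functions. Take $\psi=\psi(\theta)$ in (\ref{rad}), divide by $\alpha$ and pass to the limit, using $p_r=1-h_r$. We get
$$-\Delta_S\phi-(n-1)\phi=-R^2\beta_\infty .$$
Thus $\beta_\infty=0$ and $\phi=0$. Consequently
$$H+\e_*+\int_A\omega\cR^2=o(X).$$

\paragraph{Step 4. The unoriented excess is negligible}
Take $\psi=h$ in (\ref{rad}). Since $h_r=1-p_r$,
\begin{equation}\label{cacc}
\frac12\int_A\omega(1+p_r)|\nabla h|^2=\int_A\omega hp_r\cR+O(\tau X+\e_*)=o(X).
\end{equation}
Let $y=\omega|1+p_r||\nabla h|^2$. By (\ref{pbound}), $1+p_r\ge-C\e$, so $\int_Ay=o(X)$. We also have $|p'|^2\le C(|1+p_r|+\e)|\nabla h|^2$. This is clear if $p_r\ge0$; if $p_r<0$, use $|\nabla h|\ge1$ and $|p'|^2\le1+C\e-p_r^2$. Hence $\int_A\omega|p'|^2=o(X)$.

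The factor $1+p_r$ vanishes on layers with reversed orientation. It remains to show that such layers cannot carry the excess.

\paragraph{Step 5. Reversed layers}
By step 4, (\ref{tang}) has the form $\nabla_S\cX=\dv_S\Sigma_1+\Sigma_0$, with $\Sigma_0$ and $\Sigma_1$ of size $o(X)$ in $L^1(S)$. Thus
$$\cX-X/|S|=\Delta_S^{-1}\dv_S(\dv_S\Sigma_1+\Sigma_0).$$
Pseudodifferential operators of order at most zero on $S$ are of weak type $(1,1)$. So $\cX/X\to1/|S|$ in measure. This is the argument of Allard's constancy lemma \cite{al}.

Now consider a good ray, and a point $r\ge r_0$ where $p_r<-1/2$. Let $r_1>r$ be the first point where $p_r=-1/2$. On $[r,r_1]$ the function $s$ decreases at a rate at least $1/2$, and it stays above $R_\e-\e$ by (\ref{side}). Therefore
$$\omega(s(r))\le Ce^{-c(r_1-r)/\e}\omega(s(r_1)).$$
If $r_1$ does not exist, the same comparison with the end of the ray gives $\omega(s(r))\le C\e_*$. By (\ref{pbound}), $y\ge c\,\omega(s(r_1))$ on an interval of length $c\e$ ending at $r_1$. In both cases
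$$\omega(s(r))\le\frac C\e\int e^{-c|r'-r|/\e}y(r')\,dr'+C\e_* .$$
For $r\le r_0$ we argue in the same way, moving to the left. Where $p_r\ge-1/2$ we have $\omega|\nabla h|^2\le2y$. Integrating in $r$, we conclude that
$$\cX(\theta)\le C\int y\,dr+C\e_*\qquad\mbox{on good rays.}$$
The measure of the bad rays tends to zero, and $\int_Ay+\e_*=o(X)$. Hence $\cX/X\to0$ in measure, a contradiction.
\end{proof}

\section{Relaxation and drift}

\subsection{Proof of Theorem \ref{t1}}
Choose $\tau$ as in Propositions \ref{p2} and \ref{p3}. Since $M<2^{1/n}e_0$, only $N=1$ can occur in Proposition \ref{p1}. So there is $\eta>0$ such that, for small $\e$, $(C_\tau)$ holds at every $t\in[3,T_K]$ with $\cE(u(t-2))-\cE(u(t))\le\eta$.

By Modica's theorem and the isoperimetric inequality, $\cE\ge e_0-o(1)$ uniformly on $(0,T_K]$. By Theorem \ref{t3} and monotonicity, there is $T_1\ge1$, independent of $\e$, such that $\cE\le e_0+\eta/2$ on $[T_1,T_K]$. Hence $(C_\tau)$ holds on all of $[T_1+2,T_K]$.

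On this interval, Lemma \ref{l1}(iii), Proposition \ref{p3} and $J\le\cD$ show that $\tilde\cE=\cE-e_\e+cJ$ satisfies
$$\frac d{dt}\tilde\cE\le-c\cD\le-c'\tilde\cE+C\e_* .$$
So $\cE-e_\e\le C(e^{-c't}+\e_*)$, and Proposition \ref{p2} gives the remaining bounds. For $t\le T_1+2$ the estimate is trivial. \hfill$\Box$

\medskip
We record two consequences. First, by Proposition \ref{p1},
\begin{equation}\label{zlim}
z(x,t)-\big(|x-\xi(t)|-R\big)\to0\quad\mbox{as }\e\to0,\ t\to\infty,
\end{equation}
uniformly for $x\in\Omega$ and $t\le T_K$. Second, $\Psi=u-u^3/3$ satisfies $\|\Psi_t\|_{L^1}\le C|\dot\cE|^{1/2}$ and $\|\Psi-\frac23u\|_{L^1}\le C\sqrt\e$. Hence
\begin{equation}\label{holder}
\|u(t')-u(t)\|_{L^1}\le C\int_t^{t'}|\dot\cE|^{1/2}+C\sqrt\e .
\end{equation}
Summing over unit intervals and using Theorem \ref{t1}, we get
\begin{equation}\label{length}
\|u(t')-u(t)\|_{L^1}+|\xi(t')-\xi(t)|\le C(e^{-ct}+\sqrt\e)\quad\mbox{for }t\le t'\le\min\{T_K,1/\e\}.
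\end{equation}

\subsection{The linearized operator}
We need the following form of the spectrum estimate of \cite{ch94}, adapted to a droplet. It is proved in the appendix.

\begin{lem}\label{l4}
Let $B_{R+2d_0}(\xi)\subset\Omega$. For small $\e$ and all $w\in H^1(\Omega)$ with $\int_\Omega w=0$,
$$Q(w):=\int_\Omega\big(|\nabla w|^2-\e^{-2}f'(U_\xi)w^2\big)\ge c\|w\|^2-C\e\Big|\int_\Omega w\nabla U_\xi\Big|^2 .$$
\end{lem}

\subsection{Equation for the center}
Let $t_1=1/\e$ and $k_\e=\e\int_{\R^n}(\partial_1U_0)^2=e_0/n+o(1)$.

\begin{lem}\label{l5}
Let $M<2^{1/n}e_0$. There is a positive function $\pi$ on $\partial\Omega\times[t_1,T_K]$ such that, uniformly as $\e\to0$,
\begin{equation}\label{press}
\e\log\pi(x,t)=-4\big(|x-\xi(t)|-R\big)+o(1),
\end{equation}
and such that $F_0=\int_{\partial\Omega}\pi\nu$ satisfies
\begin{equation}\label{center}
k_\e\big(\xi(t)-\xi(t_1)\big)=\int_{t_1}^tF_0+O(e^{-c/\e})\Big(1+\int_{t_1}^t|F_0|\Big),\qquad t_1\le t\le T_K .
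\end{equation}
\end{lem}

\begin{proof}
For $t\in[t_1,T_K]$, Theorem \ref{t1} gives $\|u-U_\xi\|_{L^1}\le Ce^{-c/\e}$. The derivatives of $u$ up to second order are bounded by $C\e^{-2}$. So, by interpolation, $u-U_\xi$ is exponentially small in $L^\infty\cap H^1$.

Multiplying (\ref{P}) by $\e\nabla u$ gives the balance of forces
$$F:=-\e\int_\Omega u_t\nabla u=\int_{\partial\Omega}\Big(\frac\e2|\nabla u|^2+\frac{W(u)}\e+\lambda u\Big)\nu .$$
Define
$$\pi=\frac\e2|\nabla u|^2+\frac1\e\big(W(u)-W(u_+)-W'(u_+)(u-u_+)\big).$$
By Lemma \ref{l1}(ii), $\pi$ is comparable on $\partial\Omega$ to $\e^{-1}(1-v)^2$, hence to $\e^{-1}e^{-4z/\e}$. So (\ref{press}) follows from (\ref{zlim}). Since $\int_{\partial\Omega}\nu=0$ and $W'(u_+)/\e+\lambda=-\e\dot u_+$,
\begin{equation}\label{FF0}
|F-F_0|\le Ce^{-c/\e}|\dot u_+| .
\end{equation}

The function $u_t$ has mean zero and solves the linearized problem. By Lemma \ref{l4},
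$$\frac12\frac d{dt}\|u_t\|^2\le-c\|u_t\|^2+C\e^{-1}|F|^2 .$$
Since $|F|\le C\sqrt\e\|u_t\|$, it follows that $\frac d{dt}\|u_t\|\le-c\|u_t\|+C\e^{-1/2}|F|$. We integrate this inequality and the one in Lemma \ref{l1}(iii), and absorb the error (\ref{FF0}). The result is
\begin{equation}\label{var}
\int_{t_1}^t\big(\|u_t\|+|\dot u_+|\big)\le C\e^{-2}\Big(1+\int_{t_1}^t|F_0|\Big).
\end{equation}
Finally, $|\dot\xi|\le C\|u_t\|$, so
$$\frac d{dt}\,\e\int_\Omega(u-U_\xi)\nabla U_\xi=-F+k_\e\dot\xi+O(e^{-c/\e})\|u_t\| .$$
The quantity differentiated on the left is exponentially small. Integrating in time and using (\ref{FF0}) and (\ref{var}) gives (\ref{center}).
\end{proof}

\subsection{Proof of Theorem \ref{t2}}
Put $\gamma_0=\frac12\dist(K,\partial\Omega)$ and $d(\xi)=\dist(\xi,\partial\Omega)-R$. We apply the preceding results with $K$ replaced by $K_\gamma$, where $\gamma\le\gamma_0$. If $T_{K_\gamma}$ is finite, then at that time $u=1/2$ at some point within distance $\gamma$ of $\partial\Omega$. So by (\ref{zlim}), as $\e\to0$ and $t\to\infty$,
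\begin{equation}\label{exit}
d(\xi(t))\ge\gamma-o(1)\ \mbox{ if }t\le T_{K_\gamma},\qquad d(\xi(t))=\gamma+o(1)\ \mbox{ if }t=T_{K_\gamma}.
\end{equation}
Choose $T_*$ large. Then $T_K\ge T_*$, (\ref{zlim}) and (\ref{length}) imply that $d(\xi(t))\ge\frac32\gamma_0$ for $T_*\le t\le\min\{T_{K_{\gamma_0}},t_1\}$ and small $\e$. By (\ref{exit}), $T_{K_{\gamma_0}}>t_1$.

\paragraph{Proof of (i)}
Modica's theorem and (\ref{holder}) give a subsequence which converges to some $u^0=1-2\chi_{E_t}$, locally uniformly in time. Passing to the limit in Theorem \ref{t1} and (\ref{length}) gives (i), with $d\ge\frac32\gamma_0$. By (\ref{length}), the convergence is uniform on $[0,t_1]$, and $\xi(t_1)\to\xi_\infty$.

\paragraph{Proof of (ii)}
Let $P(t)=\int_{\partial\Omega}\pi$. By (\ref{press}),
\begin{equation}\label{Pt}
|F_0(t)|\le P(t)=\exp\big(-(4d(\xi(t))+o(1))/\e\big).
\end{equation}
We may assume that $\eta<\gamma_0$. As long as $|\xi(t)-\xi_\infty|\le\eta/8$, we have $t<T_{K_{\gamma_0}}$ by (\ref{exit}), and $P\le\exp(-(4d-\eta/2-o(1))/\e)$. Hence (\ref{center}) gives $\xi(t)=\xi_\infty+o(1)$ for $t_1\le t\le e^{(4d-\eta)/\e}$. Together with Theorem \ref{t1} and (i), this proves (ii).

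\paragraph{Proof of (iii)}
For $\xi$ near the segment $\{\xi_\infty+l\nu(x_*)\;|\;0\le l\le d\}$, the nearest boundary point $x_*(\xi)$ is unique and depends smoothly on $\xi$. On the segment it equals $x_*$. By (\ref{press}), the probability density $\pi/P$ concentrates at $x_*(\xi)$, so
$$F_0/P=\nu(x_*(\xi))+o(1).$$
Use $l=k_\e^{-1}\int_{t_1}^tP$ as a new time, and let $l_\gamma\le\infty$ be its value at $T_{K_\gamma}$. By (\ref{center}) and Gronwall's inequality,
$$\xi=\xi_\infty+l\,\nu(x_*)+o(1)\qquad\mbox{for }0\le l\le\min\{d,l_\gamma\}.$$
By (\ref{exit}), $l_\gamma\le d-\gamma+o(1)$. Along this path $d(\xi)\le d+o(1)$, so (\ref{Pt}) gives
$$T_{K_\gamma}\le e^{(4d+o(1))/\e}<\infty .$$
Then (\ref{exit}) shows that $l_\gamma\to d-\gamma$, which identifies the path. The lower bound on $T_{K_\gamma}$ was obtained in (ii). \hfill$\Box$

\subsection{Proof of Corollary \ref{c1}}
Choose $s_0>0$ with $B_{L+4s_0}(x_0)\subset\subset\Omega$. Let $K=\bar B_{L+3s_0}(x_0)$, and fix $M\in(e_0,2^{1/n}e_0)$. For small $\eta$ and $\e$ the solutions are admissible. Here $|g^\e|\le1$, so $z(\cdot,0)=d_E\ge|x-x_0|-L$.

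Let $\varphi$ be smooth, concave and nondecreasing, with $\varphi(s)=s$ for $s\le s_0$ and $\varphi$ constant for $s\ge2s_0$. The function
$$\underline z=\varphi(|x-x_0|-L)-Ct-\frac2\e\int_0^t\big(|b|+|a-1|\big)$$
is a subsolution of (\ref{zeq}) as long as the subtracted terms are at most $s_0/2$. Indeed $|\nabla\underline z|\le1$, with equality wherever $\underline z\le0$, and $\partial_\nu\underline z=0$. By Lemma \ref{l1}(i), the interface therefore stays in $\bar B_{L+s_0}(x_0)$ up to a time $3\ell>0$ independent of $\e$ and $\eta$.

The loss of energy on $[0,T_K]$ is at most $\sigma\eta+o(1)$, by the isoperimetric inequality. If $\eta$ is small, Proposition \ref{p1} shows that $z$ is within $s_0/4$ of $|x-\xi(t)|-R$ for $3\ell\le t\le T_K$. By (\ref{holder}), $\xi$ moves by at most $C\sqrt{\eta T_*}+o(1)$ before the time $\min\{T_K,T_*\}$. Hence $T_K\ge T_*$ when $\eta$ is small enough. \hfill$\Box$

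\paragraph{Appendix A}: Proof of Lemma \ref{l4}.

\noindent
Let $\chi_1,\chi_2$ be smooth radial functions with $\chi_1^2+\chi_2^2=1$, where $\chi_1$ is supported in $A$ and equals $1$ for $|r-R|\le d_0/2$. Then
$$Q(w)=Q(\chi_1w)+Q(\chi_2w)-\int\big(|\nabla\chi_1|^2+|\nabla\chi_2|^2\big)w^2,$$
and $Q(\chi_2w)\ge\e^{-2}\|\chi_2w\|^2$. Write $\chi_1w=\sqrt\e\,V'(r)k$ and $\omega=\omega(r)$. Differentiating (\ref{Veq}) gives $-\Delta V'-\e^{-2}f'(U)V'=-(n-1)r^{-2}V'$ in $A$. Hence
$$Q(\chi_1w)=\int_A\omega\Big(|\nabla k|^2-\frac{n-1}{r^2}k^2\Big).$$
In particular $Q(w)\ge-C\|w\|^2$.

If the lemma were false, there would thus be a sequence $\e\to0$ and functions $w$ of mean zero with
$$\|w\|=1,\qquad\limsup Q(w)\le0,\qquad\sqrt\e\int w\nabla U_\xi\to0 .$$
For these, $\|\chi_2w\|\le C\e$ and $\int_A\omega|\nabla k|^2\le C$. Let $\bar k(\theta)$ be the average of $k$ with respect to $\omega\,dr$. It is bounded in $H^1(S)$, so we may assume that $\bar k\to\phi$ in $L^2(S)$. The integration by parts used for (\ref{ray}) gives $\int_A\omega(k-\bar k)^2\le C\e^2$. Therefore
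$$w=\sqrt\e\,V'(r)\bar k(\theta)+O(\e)\quad\mbox{in }L^2(\Omega).$$
It follows that $\langle\phi^2\rangle=1$ and $\langle\phi\,\theta\rangle=0$, and that the term containing $\nabla\chi_1$ and $\nabla\chi_2$ tends to zero. Dividing $\int w=0$ by $\sqrt\e$ gives $\langle\phi\rangle=0$. By lower semicontinuity,
$$\liminf Q(w)\ge R^{-2}\big\langle|\nabla_S\phi|^2-(n-1)\phi^2\big\rangle\ge(n+1)R^{-2},$$
a contradiction. \hfill$\Box$

\end{document}
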